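\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite,appendix}

\title{Wiretap Channels: Elementary Proofs for the More Capable
and Cyclic Shift Symmetric Cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\E}{\mathbb{E}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newenvironment{Proof}{\medskip\par\noindent{\bf Proof:}\ }{\mbox{\,$\blacksquare$}\par\medskip}

\begin{document}
\maketitle

\begin{abstract}
The rate-equivocation region of a wiretap channel is described by a rate splitting variable $U$ and a channel prefixing variable $V$. Ozel and Ulukus proved two theorems on how to choose them. The first says that $V=X$ is optimal for more capable channels, and is strictly suboptimal for other channels under an interior maximum condition. The second says that, for cyclic shift symmetric channels, optimal $U$ and $V$ are generated by the shifts of a solution of a problem with one auxiliary variable. We prove both theorems in full, with their cardinality bounds, by short elementary arguments. The original proofs rely on a triangulation of the probability simplex, the support lemma and the Fenchel-Eggleston theorem. We need none of these: erasing the input gives the converse, a linear dependence gives the cardinality bounds, and one identity gives both the upper bound and its achievability in the symmetric case. The erasure argument does not involve the dimension, so it also carries the converse over to continuous alphabets, where the original proof does not apply.
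\end{abstract}

\section{Introduction}

In a wiretap channel, Alice sends a message to Bob at rate $R$ while keeping the equivocation of an eavesdropper, Eve, at a level $R_e$. The achievable pairs $(R,R_e)$ were found by Wyner \cite{wyner} for degraded channels and by Csisz\'ar and K\"orner \cite{CK78} for all discrete memoryless channels. The general answer is a union over two auxiliary variables $U$ and $V$, and to evaluate it one has to know how to choose them.

Ozel and Ulukus \cite{OU} answered this question for more capable channels and for cyclic shift symmetric channels. Their two main results appear below as Theorems~\ref{mc} and~\ref{cyc}, with the numbers they have in \cite{OU}. In later work, Watanabe and Oohama \cite[Corollary 12]{WO} removed $V$ for more capable channels when the randomness of the encoder is limited. Hayashi and Salek \cite{HS} used translated prefixes for group covariant classical-quantum channels, and showed that they maximize the single-letter secrecy rate when the uniform input maximizes the information difference. Problems of this kind can also be written in terms of concave envelopes \cite{nair13}, where the usual route to the cardinality bound is again the Fenchel-Eggleston theorem. We know of no proof of the two full theorems other than the one in \cite{OU}.

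In this paper, we simplify that proof in three places. First, the converse for channels that are not more capable is obtained in \cite{OU} by triangulating the simplex and locating the optimal input in one of the cells. We let $V$ be an erased copy of $X$ and read off the gain. The erasure rule is von Neumann's rejection sampling \cite{vN}.

Next, the cardinality bounds are obtained in \cite{OU} from the support lemma \cite{AK} and the Fenchel-Eggleston theorem, which use connectedness to preserve an average exactly. It is enough that the average does not decrease, and for this we need only that $|\mathcal{X}|+1$ vectors in $\mathbb{R}^{|\mathcal{X}|}$ are linearly dependent. This is the classical reduction of a linear program to a basic solution, and it is the simplest case of the perturbation method of Gohari and Anantharam \cite{GA}.

Finally, in the symmetric case, \cite{OU} proves an upper bound and then evaluates an explicit joint distribution term by term. We write the objective as a multiple of $I(X;Y)$ plus the average, over $U$, of a shift invariant function. The bound and the case of equality then follow together. Symmetrization by a uniform random shift is used by Nair \cite[Lemma 1]{nair10}. The optimal selections themselves, and the chain rule identities from which we start, are those of \cite{OU}; our contribution is the shorter route between them.

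\section{Model and Background}

The main channel $p(y|x)$ and the eavesdropping channel $p(z|x)$ have finite alphabets and capacities $C_B$ and $C_E$. We take $\mathcal{X}=\{0,\ldots,m-1\}$, so that $m=|\mathcal{X}|$, and denote by $\Delta$ the set of PMFs on $\mathcal{X}$. The rate-equivocation region is the closure of the set of pairs $(R,R_e)$ for which a uniform message $W$ of rate $R$ can be sent to Bob with vanishing error probability and $\liminf_n \frac1n H(W|Z^n)\geq R_e\geq 0$. The secrecy capacity $C_s$ is the largest $R$ for which $(R,R)$ is in the region.

A {\it selection} is a triple $(U,V,X)$ of random variables on finite alphabets such that $U\rightarrow V\rightarrow X\rightarrow (Y,Z)$ is a Markov chain. As in \cite{OU}, the problem is defined by the following coding theorem.

\begin{theorem}[{\cite[Corollary 2]{CK78}}]\label{ck}
The rate-equivocation region consists of the pairs $(R,R_e)$ that satisfy
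\begin{align}\label{region}
0\leq R_e\leq I(V;Y|U)-I(V;Z|U),\qquad R_e\leq R\leq I(V;Y)
\end{align}
for some selection with $I(U;Y)\leq I(U;Z)$.
\end{theorem}

We may ignore the condition $I(U;Y)\leq I(U;Z)$. Indeed, the bound on $R_e$ equals $I(V;Y)-I(V;Z)-[I(U;Y)-I(U;Z)]$, so a selection that violates the condition is improved by making $U$ constant. The supporting lines of the upper right boundary of the region are found by maximizing
\begin{align}\label{obj}
J_\mu(U,V,X)=\mu I(V;Y)+I(V;Y|U)-I(V;Z|U),\qquad \mu\geq 0
\end{align}
over all selections.

For an input distribution $P_X\in\Delta$, let
\begin{align}
f_\mu(P_X)=(\mu+1)I(X;Y)-I(X;Z),\qquad f=f_0
\end{align}
These functions vanish at point masses. For a function $g$ on $\Delta$ and a random variable $T$, we write $\E g(P_{X|T})=\sum_t p(t)\,g(P_{X|T=t})$. In every selection, the chain rule and the Markov property give $I(V;Y|U)=I(X;Y|U)-I(X;Y|V)$. The same holds with $Z$ in place of $Y$, and with $U$ omitted. Hence
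\begin{align}
I(V;Y)&=I(X;Y)-I(X;Y|V)\label{rate}\\
I(V;Y|U)-I(V;Z|U)&=\E f(P_{X|U})-\E f(P_{X|V})\label{equiv}
\end{align}

All of our cardinality bounds come from the next lemma.

\begin{lemma}\label{card}
Let $g:\Delta\rightarrow\mathbb{R}$ be any function. Any pair $(T,X)$ on finite alphabets can be replaced by one in which $T$ takes at most $m$ values, without changing $P_X$ and without decreasing $\E g(P_{X|T})$.
\end{lemma}
\begin{Proof}
Discard the values of probability zero and let $q_t=P_{X|T=t}\in\mathbb{R}^m$. If more than $m$ values remain, then $\sum_t c_tq_t=0$ for some $c\neq 0$. Choose the sign of $c$ so that $\sum_t c_t\,g(q_t)\geq 0$. Adding up the coordinates gives $\sum_t c_t=0$, so some $c_t$ is negative. Keep the $q_t$ and change their weights to $p(t)+sc_t$, where $s>0$ is the largest number that leaves all weights nonnegative. The weights still sum to one, $P_X$ is unchanged, the average of $g$ has not decreased, and some weight is now zero. Repeat until at most $m$ values remain.
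\end{Proof}

\section{More Capable Wiretap Channels}

\begin{definition}[\cite{CK78}]
The wiretap channel is more capable if $f\geq 0$ on $\Delta$.
\end{definition}

By (\ref{equiv}), a prefix raises the equivocation exactly when $f$ is negative on average over the distributions $P_{X|V=v}$. This cannot happen in a more capable channel. In the other direction, the next lemma makes one of these distributions equal to a prescribed $Q$ and all the others point masses.

\begin{lemma}\label{erase}
Let $P,Q\in\Delta$ and $\epsilon>0$ satisfy $\epsilon Q(x)\leq P(x)$ for all $x$. For $X\sim P$, there is $V\rightarrow X\rightarrow (Y,Z)$ such that
\begin{align}\label{gain}
I(V;Y)-I(V;Z)=f(P)-\epsilon f(Q)
\end{align}
\end{lemma}
\begin{Proof}
Given $X=x$, let $V$ be an erasure symbol $*$ with probability $\epsilon Q(x)/P(x)$, and let $V=x$ otherwise. Then $\Pr[V=*,X=x]=\epsilon Q(x)$, so the erasure has probability $\epsilon$ and $P_{X|V=*}=Q$. Every other value of $V$ determines $X$. Thus $\E f(P_{X|V})=\epsilon f(Q)$, and (\ref{gain}) is (\ref{equiv}) with $U$ constant.
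\end{Proof}

We can now state the first theorem, which we prove in Appendix~\ref{appmc}.

\begin{theorem}[{\cite[Theorem 2]{OU}}]\label{mc}
In a more capable wiretap channel, selections with $V=X$ and $|\mathcal{U}|\leq|\mathcal{X}|$ achieve every point of the rate-equivocation region, and attain the maximum of (\ref{obj}) for every $\mu\geq0$. If the channel is not more capable and $f$ has a maximizer with all entries positive, then $V=X$ is strictly suboptimal: the region contains a point that no selection with $V=X$ achieves.
\end{theorem}

The proof also bounds the loss. If $P$ is the maximizer in the second statement, then
\begin{align}\label{gap}
C_s\geq \max_\Delta f+\Big(\min_x P(x)\Big)\Big|\min_\Delta f\Big|
\end{align}

For the largest admissible $\epsilon$, the variable in Lemma~\ref{erase} is the one that \cite{OU} finds by triangulation. Ozel and Ulukus point out that their argument for the converse fails in infinite dimensions. The erasure has no such limitation, and it gives the following extension. It is proved in Appendix~\ref{appcor} and is not needed for either theorem.

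\begin{corollary}\label{cont}
Let the alphabets be standard Borel spaces, and let $C_B$ and $C_E$ be finite. Suppose that $P$ maximizes $f$ and that $f(Q)<0$ for some $Q$ that is absolutely continuous with respect to $P$. Then $I(V;Y)-I(V;Z)>\max f$ for some $V\rightarrow X\rightarrow(Y,Z)$.
\end{corollary}

\section{Cyclic Shift Symmetric Wiretap Channels}

In this section, input symbols are added modulo $m$.

\begin{definition}[\cite{XW,OU}]
The wiretap channel is cyclic shift symmetric if neither $I(X;Y)$ nor $I(X;Z)$ changes when the input distribution is cyclically shifted.
\end{definition}

In such a channel, the uniform input achieves $C_B$ \cite{XW}. This is because $I(X;Y)$ is concave in $P_X$, and the average of the $m$ shifts of any PMF is uniform.

The auxiliary problem of \cite{OU} has the objective
\begin{align}\label{aux}
G_\mu(P_{VX})&=I(X;Y)-I(X;Z)-\big[(\mu+1)I(X;Y|V)-I(X;Z|V)\big]\nonumber\\
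&=f(P_X)-\E f_\mu(P_{X|V})
\end{align}
where $V\rightarrow X\rightarrow(Y,Z)$. The second theorem says that a uniform random shift turns a solution of this problem into an optimal selection. We prove it in Appendix~\ref{appcyc}.

\begin{theorem}[{\cite[Theorem 3]{OU}}]\label{cyc}
Let the wiretap channel be cyclic shift symmetric and let $\mu\geq0$. Then $G_\mu$ attains its maximum $G_\mu^*$ at a pair $(\hat V,\hat X)$ with $|\hat{\mathcal{V}}|\leq|\mathcal{X}|$. For any such pair, let $U^*$ be uniform on $\mathcal{X}$ and independent of $(\hat V,\hat X)$, and set
\begin{align}\label{sel}
V^*=(U^*,\hat V),\qquad X^*=\hat X+U^*
\end{align}
Then $(U^*,V^*,X^*)$ maximizes (\ref{obj}), with value $\mu C_B+G_\mu^*$. In particular, $|\mathcal{U}^*|\leq|\mathcal{X}|$ and $|\mathcal{V}^*|\leq|\mathcal{X}|^2$.
\end{theorem}

In terms of probabilities, the selection in (\ref{sel}) is
\begin{align}
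p(U^*=u)&=1/m\\
p(V^*=(u',v)\,|\,U^*=u)&=p(\hat V=v)\,\mathbf{1}\{u'=u\}\\
p(X^*=x\,|\,V^*=(u,v))&=p(\hat X=x-u\,|\,\hat V=v)
\end{align}
Listing the pairs $(u,v)$ in $m$ consecutive blocks of length $m$ gives the form stated in \cite{OU}.

We remark that \cite{OU} writes the auxiliary problem with the positive part $G_\mu^+=\max\{G_\mu,0\}$. A deterministic input gives $G_\mu=0$, so $G_\mu^*\geq0$ and our pair $(\hat V,\hat X)$ solves that problem as well. When $G_\mu^*>0$, the two problems have the same solutions. When $G_\mu^*=0$, every pair maximizes $G_\mu^+$, and (\ref{key}) below shows that one must pick a pair that maximizes $G_\mu$ itself.

\section{Conclusions}

We gave elementary proofs of the two theorems of Ozel and Ulukus on optimal rate splitting and channel prefixing. Starting from the Csisz\'ar-K\"orner region, the proofs use only basic properties of mutual information and three operations on random variables: reweighting along a linear dependence, erasing the input, and adding a uniform shift. The erasure also showed that the strict gain from channel prefixing persists for continuous alphabets.

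\appendix
\appendixpage

\section{Proof of Theorem \ref{mc}}\label{appmc}

Suppose that $f\geq0$, and take any selection $(U,V,X)$. Lemma~\ref{card} with $g=f$ replaces $U$ by a variable $U'$ with at most $m$ values and keeps $P_X$. By (\ref{rate}) and (\ref{equiv}),
\begin{align}
I(V;Y)&\leq I(X;Y)\\
I(V;Y|U)-I(V;Z|U)&\leq \E f(P_{X|U})\leq \E f(P_{X|U'})=I(X;Y|U')-I(X;Z|U')
\end{align}
Thus the selection $(U',X,X)$ is at least as good in both bounds of (\ref{region}), and hence in (\ref{obj}). The maximum of (\ref{obj}) over such selections is attained, since it is the maximum of a continuous function of a PMF on $m\times m$ points.

For the converse, let $P$ maximize $f$, with $\epsilon=\min_xP(x)>0$, and let $f(Q)<0$. By Lemma~\ref{erase} and Theorem~\ref{ck} with $U$ constant, the region contains the point
\begin{align}
R=R_e=f(P)-\epsilon f(Q)>f(P)\geq 0
\end{align}
On the other hand, every selection with $V=X$ has $R_e\leq\E f(P_{X|U})\leq f(P)$. This proves the theorem, and taking $Q$ to minimize $f$ gives (\ref{gap}).~$\blacksquare$

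\section{Proof of Theorem \ref{cyc}}\label{appcyc}

By Lemma~\ref{card} with $g=-f_\mu$, it suffices to maximize $G_\mu$ over PMFs on $m\times m$ points. Since $G_\mu$ is continuous on this compact set, the pair $(\hat V,\hat X)$ exists.

In any selection, conditioning on $U=u$ leaves $p(x|v)$ unchanged. Therefore (\ref{rate}) and (\ref{equiv}) give
\begin{align}
J_\mu(U,V,X)&=\mu I(X;Y)+\E f(P_{X|U})-\E f_\mu(P_{X|V})\nonumber\\
&=\mu I(X;Y)+\sum_u p(u)\,G_\mu(P_{VX|U=u})\ \leq\ \mu C_B+G_\mu^*\label{key}
\end{align}
The triple $(U^*,V^*,X^*)$ is a selection, because $U^*$ is a function of $V^*$. Its input $X^*$ is uniform, so the first term in (\ref{key}) equals $\mu C_B$. Given $U^*=u$, the pair $(V^*,X^*)$ is distributed as $(\hat V,\hat X+u)$, up to the labels of $V^*$. Since $f$ and $f_\mu$ are shift invariant, (\ref{aux}) shows that $G_\mu$ equals $G_\mu^*$ at this pair, for every $u$. Hence equality holds in (\ref{key}).~$\blacksquare$

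\section{Proof of Corollary \ref{cont}}\label{appcor}

If $dQ/dP$ is bounded, choose $\epsilon>0$ with $\epsilon\,dQ/dP\leq1$, and erase $X\sim P$ with probability $\epsilon\,(dQ/dP)(X)$. The proof of Lemma~\ref{erase} applies unchanged, since all the mutual informations in it are finite, and gives $I(V;Y)-I(V;Z)=f(P)-\epsilon f(Q)>f(P)$.

In general, let $A_k=\{dQ/dP\leq k\}$, so that $\delta_k=1-Q(A_k)\rightarrow0$. For large $k$, let $Q_k$ be $Q$ conditioned on $A_k$; then $dQ_k/dP$ is bounded. Let $X\sim Q$ and let $T$ be the indicator of $\{X\in A_k\}$. From $I(X;Y)=I(T;Y)+I(X;Y|T)$, the values of $I(X;Y)$ under $Q$ and under $Q_k$ differ by at most $h(\delta_k)+\delta_kC_B$, where $h$ is the binary entropy function. The same holds for $Z$ with $C_E$ in place of $C_B$. Hence $f(Q_k)<0$ for large $k$, and the bounded case applies to $Q_k$.~$\blacksquare$

\end{document}
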